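\documentclass{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm,algorithm,algorithmic}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\def\OPT{\textup{OPT}}
\def\eps{\varepsilon}
\def\R{\mathbb{R}}
\def\F{\mathcal{F}}
\def\lpacss{\textup{(LP-ACSS)}}
\newenvironment{proofof}[1]{\medskip\noindent{\em Proof of #1. }}{\hfill\qed\medskip}

\begin{document}

\title{A Perturbation Approach to the Minimum Size $k$-Arc Connected\\ Subgraph Problem: Below $1+3/(4k)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The minimum size $k$-arc connected subgraph problem asks for the fewest arcs of a directed multigraph that keep $k$ arc-disjoint paths from every vertex to every other. Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} obtained a $(1+1/k)$-approximation, and Hajiaghayi and Yun~\cite{HY26} recently showed that the same algorithm has ratio $1+3/(4k)$. We give a deterministic $\bigl(1+(3/4-\eps)/k\bigr)$-approximation, where $\eps=10^{-15}$ does not depend on $k$. This improves the best known ratio for every $k\ge2$.

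The earlier algorithm samples an in- and an out-arborescence packing from one extreme point of the linear programming relaxation. We first move this point, at the price of violating some degree constraints, and then repair it separately for the two packings. The analysis rests on a rank bound that survives the removal of degree constraints, and on a cut inequality showing that the first-order cost of the repairs cancels.
\end{abstract}

\section{Introduction}

An instance of the {\em minimum size $k$-arc connected spanning subgraph} (min-size $k$-ACSS) problem consists of an integer $k$ and a $k$-arc connected directed graph $G=(V,A)$ on $n$ vertices, in which parallel arcs are allowed. The task is to find a $k$-arc connected spanning subgraph with as few arcs as possible.

A factor of $2$ is attainable even with arc costs~\cite{FJ81}. With unit costs the ratio tends to $1$ as $k$ grows~\cite{CT00,Gabow04}. Gabow et al.~\cite{GGTW09} obtained $1+2/k$, and proved that $1+c/k$ is NP-hard to achieve for some constant $c>0$. Since then, the question has been the coefficient of $1/k$. Laekhanukit, Oveis Gharan and Singh~\cite{LOS12} reduced it to $1$. Their rounding loses at most $1/4$ per fractional arc of an extreme point, and there are at most $4n$ such arcs~\cite{MT04}. Hajiaghayi and Yun~\cite[Proposition B.1]{HY26} sharpened this count to $3n-4$, which gives the ratio $\min\{5/3,1+3/(4k)\}$. To our knowledge this is the best bound for every $k\ge2$. For $k=1$, combinatorial methods give $3/2$~\cite{Vetta01,BDK09} and a ratio slightly below $3/2$~\cite{HY26}.

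\subsection{Our Results}
Throughout the paper, $\eps=10^{-15}$.

\begin{theorem}\label{thm:main}
There is a deterministic polynomial time algorithm that, given $G$ and $k\ge1$, finds a $k$-arc connected spanning subgraph with at most $\textup{LP}+(3/4-\eps)n$ arcs, where $\textup{LP}$ is the optimum value of the standard relaxation. Hence min-size $k$-ACSS has a $\bigl(1+\frac{3/4-\eps}{k}\bigr)$-approximation algorithm, and the same bound holds for the integrality gap.
\end{theorem}

The gain is numerically tiny, and we have not optimized it. Its point is that it is uniform in $k$ and holds for all multigraphs, so $3/4$ is not the optimal coefficient. We do not reach the natural target $1/2$; see Section~\ref{sec:conclusion}.

The rounding of~\cite{LOS12} loses nearly $3n/4$ only if the extreme point $x$ has nearly $3n$ fractional arcs, almost all close to $1/2$. In that case we choose a linear-size set $Q$ of vertices, and let the in-degree and out-degree of each of them vary together. We show that this yields a long vector $d$ such that both $x+d$ and $x-d$ satisfy every cut constraint, except for cuts with one side inside $Q$. Averaged over the two signs, the rounding loss drops by $\|d\|^2$. The violated degree constraints must then be repaired, and this has a cost linear in $d$. However, a vertex that is deficient for one sign has a surplus for the other. We prove that the surplus can be removed from {\em fractional} arcs, which refunds the linear cost up to a negligible error. In the one configuration where this argument does not apply, a direct repair is cheap enough.

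Several ingredients come from earlier work. The final rounding is that of~\cite{LOS12}. Our rank bound uses uncrossing~\cite{Jain01,MT04}, and it extends the $3n$ bound of~\cite{HY26}. Dropping degree constraints to free an extreme point is the idea behind iterative relaxation~\cite{SL07}. That directed cuts uncross well when the non-terminal vertices are Eulerian is familiar from connectivity augmentation; see~\cite{BFJ95}. Looking for a vector with many extreme coordinates in a symmetric body is the partial coloring idea of discrepancy theory~\cite{Spencer85}.

\subsection{Notations}
We assume that $G$ has no loops and $n\ge3$, as smaller instances are trivial. The sets of arcs entering and leaving $S\subseteq V$ are $\delta^-(S)$ and $\delta^+(S)$. We write $S+v$ for $S\cup\{v\}$. For $p\in\R^A$, let $p(B)=\sum_{a\in B}p_a$, and put $\rho_p(S)=p(\delta^-(S))$ and $\bar\rho_p(S)=p(\delta^+(S))$. A {\em cut} is a nonempty proper subset of $V$. It is {\em tight} for $p$ if $\rho_p(S)=k$. A set or vertex $S$ is {\em balanced} if $\rho_p(S)=\bar\rho_p(S)$. The relaxation is
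\[
\lpacss\qquad\text{minimize } x(A)\quad\text{subject to}\quad \rho_x(S)\ge k\ \text{ for all cuts } S,\qquad 0\le x\le1.
\]
We fix an optimum extreme point $x$. Note that $kn\le x(A)\le\OPT$. The words tight and balanced refer to $x$ unless another vector is named. The {\em slack} of a cut is $\sigma(S)=\rho_x(S)-k$.

Let $F=\{a:0<x_a<1\}$ be the set of fractional arcs, and let $h=3n-|F|$. Vectors in $\R^F$ are extended to $A$ by zeros. We write $\chi^-(S),\chi^+(S)\in\R^F$ for the characteristic vectors of $\delta^-(S)\cap F$ and $\delta^+(S)\cap F$. Since $x$ is extreme, the vectors $\chi^-(S)$ of the tight cuts span $\R^F$, and no two arcs of $F$ have the same tail and the same head. The terms {\em degree} and {\em neighbor} of a vertex refer to the arcs of $F$, in both directions. The two {\em sides} of a vertex $v$ are $\delta^-(v)\cap F$ and $\delta^+(v)\cap F$.

The {\em corners} of two sets $S,T$ are $I=S\cap T$, $S\setminus T$, $T\setminus S$ and $O=V\setminus(S\cup T)$. The sets {\em cross} if all four corners are nonempty, and a family is {\em cross-free} if no two of its members cross. Let $p(X,Y)$ be the total value of the arcs between $X$ and $Y$, in both directions. The following standard identities can be checked arc by arc:
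\begin{align}
\rho_p(S)+\rho_p(T)&=\rho_p(S\cap T)+\rho_p(S\cup T)+p(S\setminus T,T\setminus S)\label{eq:sub}\\
&=\rho_p(S\setminus T)+\rho_p(T\setminus S)+p(I,O)+\rho_p(I)-\bar\rho_p(I)\label{eq:posi1}\\
&=\bar\rho_p(S\setminus T)+\bar\rho_p(T\setminus S)+p(I,O)+\bar\rho_p(O)-\rho_p(O).\label{eq:posi2}
\end{align}

\section{An Approximation Algorithm for Min-Size $k$-ACSS}

For a root $r\in V$, define
\[
P^{out}=\{y\in[0,1]^A:\rho_y(S)\ge k\ \text{ for all }\emptyset\ne S\subseteq V\setminus\{r\}\},
\]
and define $P^{in}$ in the same way with $\bar\rho$ in place of $\rho$. Both polytopes are integral (\cite{Frank79}; see also \cite[Corollary 53.6a]{Schrijver03}). One can optimize over them in polynomial time, since they can be separated by minimum cut computations~\cite{GLS88}. Let
\[
\Psi(y,z)=\sum_{a\in A}(y_a+z_a-y_az_a).
\]
This is the expected size of the union of two independent samples with marginals $y$ and $z$. The next lemma is the rounding of~\cite{LOS12}, in deterministic form and with two different input vectors.

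\begin{lemma}\label{lem:round}
Given $y\in P^{out}$ and $z\in P^{in}$, we can find in polynomial time a $k$-arc connected spanning subgraph with at most $\Psi(y,z)$ arcs.
\end{lemma}
\begin{proof}
The function $\Psi$ is affine in each argument. Choose a vertex $Y$ of $P^{out}$ minimizing $\Psi(\cdot,z)$, and then a vertex $Z$ of $P^{in}$ minimizing $\Psi(Y,\cdot)$. The union of their supports has $\Psi(Y,Z)\le\Psi(y,z)$ arcs. A cut avoiding $r$ is entered by $k$ arcs of $Y$, and a cut containing $r$ is entered by $k$ arcs of $Z$.
\end{proof}

For $y=z=x$ and any root, the bound is
\begin{equation}\label{eq:psi}
\Psi(x,x)=x(A)+\sum_{a\in F}x_a(1-x_a)=x(A)+\frac{3n}{4}-\frac h4-\sum_{a\in F}\Bigl(x_a-\frac12\Bigr)^2.
\end{equation}
We have $h\ge0$, by~\cite{HY26} or by Lemma~\ref{lem:rank} below. So this pair already proves Theorem~\ref{thm:main}, unless
\begin{equation}\label{eq:hard}
\frac h4+\sum_{a\in F}\Bigl(x_a-\frac12\Bigr)^2<\eps n.
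\end{equation}
Sections~\ref{sec:perturb} and~\ref{sec:size} are devoted to the remaining case.

\begin{lemma}\label{lem:pairs}
If \eqref{eq:hard} holds, then we can find in polynomial time a root $r$ and two pairs $(y^+,z^+)$ and $(y^-,z^-)$ in $P^{out}\times P^{in}$ such that
\[
\tfrac12\bigl(\Psi(y^+,z^+)+\Psi(y^-,z^-)\bigr)\le\Psi(x,x)-\eps n.
\]
\end{lemma}

\begin{algorithm}[htb]
\caption{Rounding after perturbation}\label{alg:main}
\begin{algorithmic}[1]
\STATE Compute an optimum extreme point $x$ of \lpacss.
\STATE If \eqref{eq:hard} fails, apply Lemma~\ref{lem:round} to $(x,x)$ and return the result.
\STATE Choose the set $Q$ and the vector $d$ as in Section~\ref{sec:construction}.
\STATE Build the pairs $(y^\pm,z^\pm)$ from $x$ and $\pm d$ as in Section~\ref{sec:size}.
\STATE Apply Lemma~\ref{lem:round} to the pair with the smaller value of $\Psi$ and return the result.
\end{algorithmic}
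\end{algorithm}

\begin{proofof}{Theorem~\ref{thm:main}}
By \eqref{eq:psi} and Lemmas~\ref{lem:round} and~\ref{lem:pairs}, Algorithm~\ref{alg:main} returns a feasible subgraph with at most $x(A)+(3/4-\eps)n$ arcs. The ratio follows from $n\le x(A)/k$.
\end{proofof}

\section{Perturbing the Extreme Point}\label{sec:perturb}

\subsection{Uncrossing without Degree Constraints}

Let $Q\subseteq V$. The vertices outside $Q$ are called {\em terminals}. A cut $S$ is a {\em terminal cut} if both $S$ and $V\setminus S$ contain a terminal. Let $D_Q\subseteq\R^F$ be the space spanned by
\[
\chi^-(v),\ \chi^+(v)\quad(v\notin Q)\qquad\text{and}\qquad \chi^-(v)-\chi^+(v)\quad(v\in Q).
\]
Then $\dim D_Q\le2n-|Q|$. For every set $S$ we have $\chi^-(S)-\chi^+(S)=\sum_{v\in S}(\chi^-(v)-\chi^+(v))\in D_Q$. Thus, modulo $D_Q$, the vector $\chi^-(S)$ depends only on the bipartition $\{S,V\setminus S\}$. For $p\in\R^A$, let $U(p)$ be the space spanned by $D_Q$ and the vectors $\chi^-(S)$ of the terminal cuts that are tight for $p$.

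\begin{lemma}\label{lem:rank}
\begin{enumerate}
\item[(a)] Suppose that $p\ge0$ is positive on $F$, that every vertex of $Q$ is balanced for $p$, and that $\rho_p(S)\ge k$ for every terminal cut $S$. Then $\dim U(p)\le3n-3-|Q|$.
\item[(b)] If $\F$ is a maximal cross-free family of cuts tight for $x$, then $\{\chi^-(S):S\in\F\}$ spans $\R^F$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $S,T$ be crossing terminal cuts that are tight for $p$. We claim that there are terminal cuts $S',T'$, tight for $p$ and each a corner or the complement of a corner, such that
\begin{equation}\label{eq:uncross}
\chi^-(S)+\chi^-(T)\equiv\chi^-(S')+\chi^-(T')\pmod{D_Q}.
\end{equation}
If $I$ and $O$ both contain terminals, we use \eqref{eq:sub} with $S'=S\cap T$ and $T'=S\cup T$. Otherwise $I\subseteq Q$ or $O\subseteq Q$, and in either case both $S\setminus T$ and $T\setminus S$ contain terminals. If $I\subseteq Q$, then $I$ is balanced for $p$, and we use \eqref{eq:posi1} with these two differences as $S',T'$. If $O\subseteq Q$, we use \eqref{eq:posi2} with their complements. In each case the identity reads $2k=\rho_p(S')+\rho_p(T')+p(X,Y)$ for two corners $X,Y$. Hence $S'$ and $T'$ are tight for $p$, and no arc of $F$ joins $X$ and $Y$. The same identity, read arc by arc, gives \eqref{eq:uncross}.

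Take a maximal cross-free family $\F$ of terminal cuts tight for $p$. Suppose that such a cut $S$ crosses $T\in\F$. A member of $\F$ that crosses a corner also crosses $S$, because it does not cross $T$. Moreover, $T$ crosses no corner. So $S'$ and $T'$ cross fewer members of $\F$ than $S$ does. By induction on this number, $D_Q$ and the vectors of $\F$ span $U(p)$.

A cross-free family defines at most $n-3$ bipartitions in which both parts have two or more vertices. If a terminal cut or its complement is a single vertex, then that vertex is a terminal and the vector of the cut lies in $D_Q$. This proves (a). For (b), take $Q=\emptyset$ and $p=x$. Only the first case occurs, and in that case \eqref{eq:uncross} is an equality.
\end{proof}

\subsection{Regular Vertices}

From now on we assume \eqref{eq:hard}. An arc $a\in F$ is {\em skew} if $|x_a-1/2|\ge1/50$. If $s$ is the number of skew arcs, then
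\begin{equation}\label{eq:hs}
h\le4\eps n\qquad\text{and}\qquad s\le2500\,\eps n.
\end{equation}

Fix a maximal cross-free family $\F$ of tight cuts. Its bipartitions, together with the $n$ bipartitions that separate a single vertex, correspond to the edges of a tree $\mathcal T$. The leaves of $\mathcal T$ are the vertices of $G$, and every inner node has at least three incident edges. The family can be built greedily in polynomial time. Indeed, a new bipartition must put at least two branches of some node of the current tree in each part, and it can be found by minimum cut computations after contracting the branches.

Call a vertex $v$ {\em split} if $\rho_x(v)=\bar\rho_x(v)=k$, the node of $\mathcal T$ adjacent to $v$ has exactly three incident edges, and the leaf sets $L_v,R_v$ of its other two branches can be named so that
\[
\rho_x(L_v)=\rho_x(L_v+v)=k.
\]
The fractional arcs at a split vertex fall into four {\em classes}: those from $L_v$, from $R_v$, to $L_v$ and to $R_v$. Note that
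\begin{equation}\label{eq:classes}
\rho_p(L_v+v)-\rho_p(L_v)=p(\text{arcs from $R_v$ to $v$})-p(\text{arcs from $v$ to $L_v$})\qquad\text{for all }p.
\end{equation}
A vertex is {\em regular} if it is split, has at least three nonempty classes, and meets no skew arc.

\begin{lemma}\label{lem:regular}
The number $\beta$ of vertices that are not regular is at most $8h+2s\le 5032\,\eps n$.
\end{lemma}
\begin{proof}
Let $u_0$ count the vertices $v$ for which neither $\{v\}$ nor $V\setminus\{v\}$ is tight, and let $u_1$ count the unbalanced vertices. Let $u_2$ be the sum of $j-3$ over the inner nodes of $\mathcal T$, where $j$ is the number of edges at the node. Then $\F$ defines exactly $2n-3-u_0-u_2$ bipartitions. Select one member of $\F$ for each.

By Lemma~\ref{lem:rank}(b), $\R^F$ is spanned by the vectors of the selected cuts together with the vectors $\chi^-(S)-\chi^+(S)$ for which both $S$ and $V\setminus S$ belong to $\F$. Such sets $S$ are balanced. Those that avoid a fixed vertex, together with $V$, form a laminar family. Remove from each member of this family its maximal proper submembers. The resulting parts are balanced and partition $V$. A part containing an unbalanced vertex contains at least two, so there are at most $n-u_1/2$ nonempty parts. Since $\chi^-(S)-\chi^+(S)$ is additive in $S$, these vectors span a space of dimension at most $n-u_1/2$. Therefore
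\[
h\ge u_0+u_1/2+u_2.
\]

Suppose that $v$ is balanced, that its node has three edges, and that all three come from $\F$. Then $\rho_x(v)=\bar\rho_x(v)=k$. The values of $\rho_x-\bar\rho_x$ on the other two branches sum to zero, so we may name them with $\rho_x(L_v)\le\bar\rho_x(L_v)$ and $\bar\rho_x(R_v)\le\rho_x(R_v)$. The smaller value is $k$ in both cases, so $v$ is split. Hence at most $u_1+4u_2+3u_0\le4h$ vertices are not split.

The space $\R^F$ is also spanned by the $2n$ generators of $D_\emptyset$ and one vector for each of the at most $n-3$ inner edges of $\mathcal T$. So at most $h-3$ of these generators can be discarded while keeping a spanning set. In particular, at most $h$ vertices have an empty side.

Finally, let $v$ be split with exactly one nonempty class on each side. By \eqref{eq:classes}, $\chi^-(L_v+v)\equiv\chi^-(L_v)$ modulo $D_\emptyset$. Root $\mathcal T$ at a leaf. Unless the node of $v$ is adjacent to the root, the edge from this node to its parent is an inner edge whose vector is congruent to that of a lower edge. All of these parent edges can be discarded simultaneously. So there are at most $h$ such nodes, and at most $3h$ such vertices. The skew arcs exclude at most $2s$ further vertices.
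\end{proof}

Let $v$ be regular of degree at most $6$. The values on each side of $v$ have an integer sum. By \eqref{eq:classes}, the sums on the class from $R_v$ and on the class to $L_v$ differ by an integer. All of the values are within $1/50$ of $1/2$, so the four class sizes have the same parity. Up to order, the sizes are therefore
\[
(1,1,1,1),\qquad(1,1,1,3)\qquad\text{or}\qquad(2,2,2,0).
\]
In the last case we call $v$ {\em paired}. We single out three types of regular vertices.
\begin{description}
\item[Type I:] the sizes are $(1,1,1,1)$, and some neighbor has degree less than $24$.
\item[Type II:] the sizes are $(1,1,1,3)$, and every neighbor is regular of degree $6$.
\item[Type III:] the vertex and all of its neighbors are paired.
\end{description}

\begin{lemma}\label{lem:types}
One of the three types contains at least $n/1000$ vertices.
\end{lemma}
\begin{proof}
Let $n_4$ be the number of regular vertices of degree $4$. All other regular vertices have degree at least $6$. The degrees sum to at most $6n$, so
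\begin{equation}\label{eq:excess}
\sum_{v:\deg v>6}(\deg v-6)\le2n_4+6\beta.
\end{equation}
Suppose first that $n_4\ge n/300$. By \eqref{eq:excess}, the vertices of degree at least $24$ have total degree at most $\frac43(2n_4+6\beta)$. So at most $\frac23n_4+2\beta$ vertices of degree $4$ have only such neighbors. Type~I therefore contains at least $n_4/3-2\beta\ge n/1000$ vertices.

Now suppose that $n_4<n/300$. By \eqref{eq:excess}, all but $3n_4+7\beta\le0.011n$ vertices are regular of degree $6$. For any set $W$ of vertices of degree $6$, the total degree of $V\setminus W$ is at most $6(n-|W|)$, so at most that many vertices have a neighbor outside $W$. If at least $0.87n$ vertices are paired, then Type~III contains at least $0.87n-0.78n$ vertices. Otherwise Type~II contains at least $0.989n-0.87n-0.066n$ vertices.
\end{proof}

\subsection{Construction}\label{sec:construction}

Let $G_0$ be the undirected graph formed by the fractional arcs among the vertices of degree less than $24$. A vertex of any of the three types has at most $1+6+6\cdot22+6\cdot22^2=3043$ vertices within distance $3$ in $G_0$. By Lemma~\ref{lem:types}, we can greedily choose a set $Q$ of vertices {\em of a single type}, at pairwise distance at least $4$ in $G_0$, with
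\begin{equation}\label{eq:Q}
|Q|\ge3.2\cdot10^{-7}\,n.
\end{equation}
In particular, every neighbor of a vertex of $Q$ is a terminal. We choose a terminal as the root $r$.

Let $d$ be an extreme point of the polytope in $\R^F$ defined by the following constraints:
\begin{align}
&d\perp D_Q,\label{eq:d1}\\
&|\rho_d(S)|\le\sigma(S)\quad\text{for every terminal cut }S,\label{eq:d2}\\
&d_a=0\ \text{ if $a$ is skew},\qquad |d_a|\le0.48\ \text{ otherwise}.\label{eq:d3}
\end{align}
This polytope contains $0$. The vectors $x\pm d$ lie in $[0,1]^A$ and are positive on $F$, and \eqref{eq:d2} says that both satisfy all terminal cut constraints. Thus $d$ can be computed in polynomial time, with minimum cuts between terminals as a separation oracle. Call an arc {\em saturated} if $|d_a|=0.48$.

\begin{lemma}\label{lem:saturated}
There are at least $0.99|Q|$ saturated arcs whose unit vectors are linearly independent modulo $U(x)$.
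\end{lemma}
\begin{proof}
No fractional arc joins two vertices of $Q$. So the vector of a cut with one part inside $Q$ is a sum of vectors $\chi^-(v)$, or of vectors $\chi^+(v)$, with $v\in Q$. It follows that $U(x)$ and $\{\chi^-(v):v\in Q\}$ together span $\R^F$. Hence $\dim U(x)\ge|F|-|Q|$.

By \eqref{eq:d2}, $U(x)$ is contained in both $U(x+d)$ and $U(x-d)$. By \eqref{eq:d1}, the vertices of $Q$ are balanced for $x\pm d$, so Lemma~\ref{lem:rank}(a) applies to both vectors. Therefore $U=U(x+d)+U(x-d)$ satisfies
\[
\dim U\le2(3n-|Q|)-(|F|-|Q|)=|F|+2h-|Q|.
\]
Since $d$ is extreme, $U$ and the unit vectors of the skew and saturated arcs span $\R^F$. So at least $|Q|-2h-s$ saturated arcs are independent modulo $U\supseteq U(x)$. By \eqref{eq:hs} and \eqref{eq:Q}, this number is at least $0.99|Q|$.
\end{proof}

\section{Upper Bounding the Size of the Solution}\label{sec:size}

We now repair the constraints violated at $Q$ and prove Lemma~\ref{lem:pairs}. A {\em $Q$-arc} is a fractional arc with an end in $Q$; it has exactly one such end. Since $r$ is a terminal, every cut avoiding $r$ is either a terminal cut or a subset of $Q$. Put $\varphi(t)=2t-t^2$, so that $\Psi(p,p)=\sum_a\varphi(p_a)$ and
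\begin{equation}\label{eq:phi}
\tfrac12\bigl(\varphi(x_a+t)+\varphi(x_a-t)\bigr)=\varphi(x_a)-t^2.
\end{equation}

\subsection{Vertices of Type III}

\begin{proofof}{Lemma~\ref{lem:pairs} for Type III}
Let $y^\pm_a=\max\{x_a,x_a\pm d_a\}$ if the head of $a$ is in $Q$, and $y_a^\pm=x_a\pm d_a$ otherwise. Define $z^\pm$ in the same way, using tails. The vector $y^\pm$ satisfies the terminal cuts because $y^\pm\ge x\pm d$. It satisfies the cuts inside $Q$ because it dominates $x$ on the arcs entering them. So $y^\pm\in P^{out}$, and likewise $z^\pm\in P^{in}$.

Consider the change in the term of an arc $a$ in $\Psi$, averaged over the two signs, and put $t=|d_a|$. If $a$ is not a $Q$-arc, the change is $-t^2$ by \eqref{eq:phi}. If $a$ is a $Q$-arc, its term becomes $\varphi(x_a+t)$ for one sign and $\varphi(x_a)-t(1-x_a)$ for the other. The average change is then $t(1-x_a)/2-t^2/2\le0.26t-t^2/2$.

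Let $w$ be the terminal end of a $Q$-arc $a$. Then $w$ is paired. Each of $L_w$ and $R_w$ contains the two distinct neighbors given by a nonempty class, and $w$ has only one neighbor in $Q$. So $L_w$ and $L_w+w$ are tight terminal cuts. Thus $U(x)$ contains the vectors of the two sides of $w$ and, by \eqref{eq:classes}, the difference of the vectors of an incoming class and an outgoing class. As one class is empty, $U(x)$ contains the vector of every class of $w$.

Let $a^*$ be the other arc in the class of $a$ at $w$. The unit vectors of $a$ and $a^*$ are opposite modulo $U(x)$. Since $d\perp U(x)$, we also have $|d_a|=|d_{a^*}|$. The arc $a^*$ is not a $Q$-arc, because it is not parallel to $a$ and $w$ has only one neighbor in $Q$. It equals $b^*$ for at most two $Q$-arcs $b$, one through each of its ends.

Partition $F$ into groups, each consisting of one arc that is not a $Q$-arc and the $j\in\{0,1,2\}$ $Q$-arcs mapped to it. The value $t=|d_a|$ is constant on a group, and the average change on the group is at most
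\[
j(0.26t-t^2/2)-t^2\le j(0.26t-t^2)\le0.0169j.
\]
If $t=0.48$, the left-hand side is at most $0.0169j-0.23$. By Lemma~\ref{lem:saturated}, this happens for at least $0.99|Q|$ distinct groups. There are $6|Q|$ $Q$-arcs, so the total change is at most $(6\cdot0.0169-0.99\cdot0.23)|Q|\le-0.12|Q|\le-\eps n$.
\end{proofof}

\subsection{Removing a Surplus from Fractional Arcs}

In the rest of the section, $Q$ has Type I or Type II. All four classes of a vertex $v\in Q$ are then nonempty. One side of $v$ has exactly two arcs, so
\[
|\rho_d(v)|=|\bar\rho_d(v)|\le0.96.
\]
For each $v\in Q$, choose arbitrary fractional arcs $g_v$ from $L_v$ to $v$ and $f_v$ from $R_v$ to $v$. We call them {\em designated}. Their tails are terminals, and their $x$-values exceed $0.48$. For a cut $T$, let $Q(T)$ be the set of $v\in Q$ such that both $f_v$ and $g_v$ enter $T$. The next lemma says that a terminal cut has slack to spare for every such vertex.

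\begin{lemma}\label{lem:slack}
Every terminal cut $T$ satisfies $\sum_{v\in Q(T)}|\rho_d(v)|\le8\,\sigma(T)$.
\end{lemma}
\begin{proof}
Fix a terminal $t\in T$, and root $\mathcal T$ at $t$. If $t\in R_v$, then $L_v$ is the set of leaves below the sibling of $v$. If moreover $w\in Q\cap L_v$ and $t\in R_w$, then $L_w\subseteq L_v$. This is because $L_v$ contains a terminal, so $w$ is not itself the sibling of $v$.

We first claim that $\sigma(X)\ge0.48|W|$ for every cut $X$ and every $W\subseteq Q(X)$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(i)] $t\in X\cap L_w$ for all $w\in W$;
\item[(ii)] $t\in R_w$ and $X\cap L_w\ne\emptyset$ for all $w\in W$.
\end{enumerate}
We use induction on $|W|$, the case $W=\emptyset$ being trivial. Pick $v\in W$ and let $S=L_v$. The set $X\cap S$ is nonempty, and $X\cup S$ misses the tail of $f_v$. Since $S$ is tight, \eqref{eq:sub} gives
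\[
\sigma(X)=\sigma(X\cap S)+\sigma(X\cup S)+x(S\setminus X,X\setminus S).
\]
Divide $W$ into three parts. Let $W_1=W\cap S$. Let $W_2$ consist of the vertices of $W\setminus S$ that have a designated arc with its tail in $S$, and let $W_3$ be the rest. Then $v\in W_2$, and the last term above is at least $0.48|W_2|$. We have $W_3\subseteq Q(X\cup S)$, and condition (i) or (ii) is inherited by this pair. We also have $W_1\subseteq Q(X\cap S)$. For this pair, (i) is inherited because $t\in S$, and (ii) is inherited because $L_w\subseteq S$ for $w\in W_1$. The induction hypothesis for the two pairs proves the claim.

Let $J=\{w\in Q(T):T\cap L_w=\emptyset\}$. The set $Q(T)\setminus J$ is the union of a set satisfying (i) and a set satisfying (ii), with $X=T$. So it contributes at most $2\cdot0.96\,\sigma(T)/0.48=4\sigma(T)$ to the sum.

It remains to bound the contribution of $J$. The sets $L_w+w$ with $w\in J$ avoid $t$, so they form a laminar family. They are in fact disjoint, since $L_w$ contains no vertex of $T$. Let $J_0$ be a singleton in $J$ or a proper subset of $J$, and put $T'=T\cup\bigcup_{w\in J_0}L_w$. Then $T'$ is a terminal cut. Indeed, if $J_0=\{w\}$ then $T'$ misses the tail of $f_w$, and if $w'\in J\setminus J_0$ then $T'$ misses the tail of $g_{w'}$.

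Add the sets $L_w+w$ to $T$ one at a time. Each meets the current set in $\{w\}$. By \eqref{eq:sub}, there is a multiset $E$ of arcs such that, for every vector $p$,
\[
\rho_p(T)+\sum_{w\in J_0}\rho_p(L_w+w)=\rho_p(T')+\sum_{w\in J_0}\rho_p(w)+p(E).
\]
For $p=x$ this says that $\sigma(T)=\sigma(T')+x(E)$. Now take $p=d$. Each $L_w+w$ is a tight terminal cut, so $\rho_d(L_w+w)=0$. By \eqref{eq:d2} and $|d_a|\le x_a$,
\[
\Bigl|\sum_{w\in J_0}\rho_d(w)\Bigr|\le\sigma(T)+\sigma(T')+x(E)=2\sigma(T).
\]
We can partition $J$ into at most two such sets $J_0$, on each of which $\rho_d(w)$ has a constant sign. Hence $J$ also contributes at most $4\sigma(T)$.
\end{proof}

\begin{lemma}\label{lem:refund}
Let $e\in\{d/10,-d/10\}$ and $\theta_v=\rho_e(v)$, and choose $j_v\in\{f_v,g_v\}$ for each $v\in Q$. We can find in polynomial time a vector $u$, supported on the designated arcs, such that $x+e+u\in P^{out}$ and the following hold for each $v\in Q$.
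\begin{enumerate}
\item[(a)] If $\theta_v\le0$, then $u$ equals $|\theta_v|$ on $j_v$ and $0$ on the other designated arc of $v$.
\item[(b)] If $\theta_v>0$, then $u_{f_v},u_{g_v}\le0$ and $u_{f_v}+u_{g_v}=-\theta_v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $p$ be $x+e$ plus the increases prescribed in (a), and put $\theta_v^+=\max\{\theta_v,0\}$. Let $K$ be the polytope of vectors $q\ge0$, supported on the designated arcs, with $q_{f_v}+q_{g_v}=\theta_v^+$ for all $v\in Q$. Since $|e_a|\le0.048$ and $|\theta_v|\le0.096$, we have $p-q\in[0,1]^A$ for every $q\in K$. We need some $q\in K$ with $p-q\in P^{out}$. If one exists, it can be found by linear programming.

Every cut $T$ avoiding $r$ satisfies
\begin{equation}\label{eq:room}
\rho_p(T)\ge k+\sum_{v\in Q(T)}\theta_v^+.
\end{equation}
For a terminal cut, \eqref{eq:d2} gives $\rho_p(T)\ge k+0.9\,\sigma(T)$, and Lemma~\ref{lem:slack} bounds the sum by $0.8\,\sigma(T)$. For $T\subseteq Q$, every fractional arc with its head in $T$ enters $T$, so $\rho_p(T)=\rho_x(T)+\sum_{v\in T}\theta_v^+$.

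Suppose that no suitable $q$ exists. By the minimax theorem, there is a probability distribution $\mu$ on the cuts avoiding $r$ such that
\begin{equation}\label{eq:minimax}
\max_{q\in K}\ \sum_T\mu_T\,\rho_{p-q}(T)<k.
\end{equation}
Among the distributions that minimize the left-hand side, choose one maximizing $\sum_T\mu_T|T|^2$. Its support is laminar. Otherwise we could move weight from two intersecting, non-nested sets to their intersection and union. By \eqref{eq:sub}, this increases the sum in \eqref{eq:minimax} for no $q$, and it increases $\sum_T\mu_T|T|^2$.

The sets of the support that contain a given $v\in Q$ form a chain, and an arc with head $v$ enters an initial segment of this chain. So one of $f_v,g_v$ enters only those sets of the support that are entered by both. Let $q$ put all of $\theta_v^+$ on that arc. Then $\rho_q(T)\le\sum_{v\in Q(T)}\theta_v^+$ for every $T$ in the support. By \eqref{eq:room}, $\rho_{p-q}(T)\ge k$ for all of these sets, which contradicts \eqref{eq:minimax}.
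\end{proof}

Reversing all arcs and exchanging $L_v$ with $R_v$ preserves every hypothesis used in these two lemmas. So Lemma~\ref{lem:refund} also holds for $P^{in}$, with the designated arcs taken from the two outgoing classes of each $v\in Q$.

\subsection{Vertices of Types I and II}

\begin{proofof}{Lemma~\ref{lem:pairs} for Types I and II}
Put $e=d/10$. For $v\in Q$, let $\eta_v\in\{1,-1\}$ be such that $\eta_v\rho_e(v)\ge0$. In each class of $v$, designate an arc minimizing $\eta_ve_a$. On each side of $v$, let $j_v$ be a designated arc with the smaller value of $\eta_ve_a$. With these choices, apply Lemma~\ref{lem:refund} and its reversed form to both $e$ and $-e$. This gives
\[
y^\pm=x\pm e+u^\pm\in P^{out}\qquad\text{and}\qquad z^\pm=x\pm e+\bar u^\pm\in P^{in}.
\]
No arc has both ends in $Q$ and lies in $F$, so $u^\pm$ and $\bar u^\pm$ have disjoint supports. Therefore
\begin{equation}\label{eq:expand}
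\Psi(y^\pm,z^\pm)=\sum_a\varphi(x_a\pm e_a)+\sum_a(u_a^\pm+\bar u_a^\pm)\bigl(1-(x_a\pm e_a)\bigr).
\end{equation}
By \eqref{eq:phi}, the first sum averages to $\Psi(x,x)-\|e\|^2$ over the two signs.

\medskip\noindent{\bf The cost of the repairs.}
Fix $v\in Q$ and one of its sides, with designated arcs $f,g$ and with $j=j_v$. In calculations that concern only $v$, we may exchange $e$ with $-e$ and assume that $\eta_v=1$. Let $\theta=\rho_e(v)=\bar\rho_e(v)\ge0$. For the sign $-$, the arc $j$ is raised by $\theta$. For the sign $+$, the arcs $f,g$ are lowered by amounts $q_f,q_g\ge0$ with sum $\theta$. The average contribution of this side to the second sum in \eqref{eq:expand} is
\[
\frac12\Bigl(\theta(1-x_j+e_j)-\sum_{i\in\{f,g\}}q_i(1-x_i-e_i)\Bigr)\le\frac\theta2(e_f+e_g)+\frac\theta2|x_f-x_g|.
\]
Here we used that $e_j=\min\{e_f,e_g\}$.

The sides of the vertices of $Q$ are pairwise disjoint and have at most four arcs each. Summing over all sides, we get $\sum\theta^2\le4\|e\|^2$, and \eqref{eq:hard} gives $\sum(x_f-x_g)^2\le2\eps n$. By the Cauchy--Schwarz inequality, the terms $\frac\theta2|x_f-x_g|$ add up to at most
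\[
\|e\|\sqrt{2\eps n}\le\frac{\|e\|^2}{440}+220\,\eps n.
\]
Let $\Gamma_v$ be the sum, over the two sides of $v$, of $\sum_{i\in\text{side}}e_i^2-\frac\theta2(e_f+e_g)$. Let $N$ be the sum of $e_i^2$ over the arcs $i$ that are not $Q$-arcs. We have shown that
\begin{equation}\label{eq:average}
\tfrac12\bigl(\Psi(y^+,z^+)+\Psi(y^-,z^-)\bigr)\le\Psi(x,x)-\Bigl(N+\sum_{v\in Q}\Gamma_v\Bigr)+\frac{\|e\|^2}{440}+220\,\eps n.
\end{equation}

\medskip\noindent{\bf The quadratic gain.}
We claim that
\begin{equation}\label{eq:gain}
N+\sum_{v\in Q}\Gamma_v\ge\frac{\|e\|^2}{220}.
\end{equation}
Each $v\in Q$ has a side with exactly two arcs, one of which joins $v$ to a neighbor $w_v$ of degree less than $24$. Let $a$ be the value of $e$ on this arc, and let $a+c$ be its value on the other arc of the side. This side contributes $c^2/2$ to $\Gamma_v$. Also $\theta=2a+c$, so $\theta^2\le5(a^2+c^2)$.

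The vertex $w_v$ is a terminal, so $e$ sums to zero on each of its sides by \eqref{eq:d1}. Consider the side of $w_v$ that contains the chosen arc. Its other arcs have total value $-a$. There are at most $22$ of them for Type~I, and at most $3$ for Type~II. Hence the sum $N_v$ of their squared values is at least $a^2/22$ or $a^2/3$, respectively. These arcs are not $Q$-arcs, and they are distinct for distinct $v$. Both facts follow from the distance condition on $Q$ and the absence of parallel fractional arcs. Thus $\sum_vN_v\le N$.

Let $M_v$ be the sum of $e_i^2$ over the arcs $i$ at $v$. Since $\|e\|^2=N+\sum_vM_v$, the claim follows once we show that $M_v\le220(\Gamma_v+N_v/2)$.

\begin{description}
\item[Type I.] The second side also has two arcs. If their values differ by $c'$, then
\[
\Gamma_v+\frac{N_v}2\ge\frac{c^2}2+\frac{c'^2}2+\frac{a^2}{44},\qquad
M_v=\theta^2+\frac{c^2}2+\frac{c'^2}2\le5a^2+\frac{11c^2}{2}+\frac{c'^2}2.
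\]
The required inequality holds term by term.

\item[Type II.] The second side consists of a class with one value $a'$ and a class with three values $b_1,b_2,b_3$. Put $b'=b_1+b_2+b_3$, $\omega=\sum_i(b_i-b'/3)^2$ and $\pi=5a'-3b'$. Then $\theta=a'+b'$, and the designated arc of the larger class has value at most $b'/3$. So this side contributes to $\Gamma_v$ at least
\[
a'^2+\frac{b'^2}3+\omega-\frac{a'+b'}2\Bigl(a'+\frac{b'}3\Bigr)=\frac{\pi^2-\theta^2}{48}+\omega.
\]
Using $\theta^2\le5(a^2+c^2)$ and $N_v\ge a^2/3$, we obtain
\[
\Gamma_v+\frac{N_v}2\ge\frac{3a^2+19c^2+\pi^2}{48}+\omega.
\]
On the other hand, $a'=(3\theta+\pi)/8$ and $b'=(5\theta-\pi)/8$. These give
\[
a'^2+\frac{b'^2}{3}=\frac{52\theta^2+8\theta\pi+4\pi^2}{192}\le\frac{\theta^2}{3}+\frac{\pi^2}{24}.
\]
Therefore
\[
M_v\le\frac{\theta^2+c^2}2+\frac{\theta^2}3+\frac{\pi^2}{24}+\omega\le5a^2+5c^2+\frac{\pi^2}{24}+\omega\le80\Bigl(\Gamma_v+\frac{N_v}2\Bigr).
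\]
\end{description}
This proves \eqref{eq:gain}.

\medskip
Finally, Lemma~\ref{lem:saturated} and \eqref{eq:Q} give $\|e\|^2\ge0.048^2\cdot0.99|Q|\ge7\cdot10^{-10}n$. By \eqref{eq:average} and \eqref{eq:gain}, the average value of $\Psi$ is below $\Psi(x,x)$ by at least
\[
\frac{\|e\|^2}{440}-220\,\eps n\ge(1.5\cdot10^{-12}-2.2\cdot10^{-13})\,n\ge\eps n.
\]
\end{proofof}

Lemma~\ref{lem:pairs} now holds for all three types, and the proof of Theorem~\ref{thm:main} is complete.

\section{Conclusion}\label{sec:conclusion}

We showed that \lpacss\ can be rounded with an additive loss of $(3/4-\eps)n$, for an absolute constant $\eps>0$ and every $k$. The loss $3n/4$ obtained by counting fractional arcs is therefore not inherent in the relaxation.

The statement we would most like to prove is a bound of $\OPT+n/2$, which would give the ratio $1+1/(2k)$. It is known for $k=1$~\cite{HY26}, and we were unable to prove or refute it for larger $k$. Our argument falls well short of it, because it relaxes only a sparse set of vertices and needs an almost half-integral extreme point. A substantially smaller coefficient seems to require relaxing the degree constraints of most vertices at once.

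\end{document}
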